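\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\reals{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{Exact Algorithms for Planar Least-Squares Matching\\ under Rigid Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be two sets of $n$ points in the plane.
The Procrustes matching problem asks for a rigid motion $g$ and a perfect matching $M$ between $A$ and $B$ that together minimize $\sum_{(a,b)\in M}\|g(a)-b\|^2$.
Either unknown is easy to find once the other is fixed.

We show that the joint problem can be solved exactly in polynomial time.
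We prove that the optimal matching changes at most $n(n-1)$ times while $A$ makes a full turn, and that this bound is attained for every $n\ge2$.
The problem can be solved in $O(n^4\polylog n)$ time for real coordinates, and in $O(n^{5/2}\polylog n\cdot\log^2U)$ time for integer coordinates bounded by $U$.
The bound and the faster algorithm both rest on the fact that every change of the optimal matching goes upward in a Bruhat order.
In three dimensions, $n^{\Omega(\log n)}$ matchings may be needed even for rotations about one axis.
\end{abstract}

\section{Introduction}

We study how to align two planar point sets when the correspondence between their points is unknown.
Let $A$ and $B$ consist of $n\ge2$ points each, with repetitions allowed.
A \emph{matching} is always a perfect matching $M\subseteq A\times B$, and a \emph{rigid motion} is a rotation followed by a translation.
The \emph{Procrustes matching problem} is to minimize $\sum_{(a,b)\in M}\|g(a)-b\|^2$ over all rigid motions $g$ and all matchings $M$.

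We regard points as complex numbers, with coordinates $x(\cdot)$ and $y(\cdot)$.
Write $\ip uv=\mathrm{Re}(\bar uv)$, $u\times v=\mathrm{Im}(\bar uv)$, and $a^\theta=e^{i\theta}a$.
Define the \emph{value} of a matching and the \emph{matching polygon} by
\[
z(M)=\sum_{(a,b)\in M}\bar a\,b,
\qquad
P(A,B)=\conv\{z(M)\mid M\text{ is a matching}\}.
\]
We call $M$ \emph{$\theta$-optimal} if it minimizes $\sum_{(a,b)\in M}\|a^\theta-b\|^2$.
Expanding the squares shows that this is the same as maximizing
$\sum_{(a,b)\in M}\ip{a^\theta}{b}=\ip{e^{i\theta}}{z(M)}$.
So as $A$ makes a full turn, the value of the optimal matching runs through the vertices of $P(A,B)$.

Let $a_0$ and $b_0$ be the centroids of $A$ and $B$.
For a fixed $M$, the best rigid motion maps $a_0$ to $b_0$ and rotates by the argument of $z(M)-n\bar a_0b_0$.
Its cost is
\begin{equation}\label{eq:cost}
\sum_{a\in A}\|a-a_0\|^2+\sum_{b\in B}\|b-b_0\|^2-2\,|z(M)-n\bar a_0b_0|.
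\end{equation}
Procrustes matching therefore asks for the vertex of $P(A,B)$ farthest from $n\bar a_0b_0$.
The difficulty is that $P(A,B)$ is the convex hull of $n!$ points.

\paragraph{Related work.}
When the motion is fixed, the Hungarian algorithm with dynamic closest pairs finds an optimal matching in $O(n^2\polylog n)$ time~\cite{KMRSS17}.
Cost scaling gives a $(1+\eps)$-approximation in $O(n^{3/2}\polylog n\cdot\log\eps^{-1})$ time~\cite{SA12}.
Agarwal, Chang, and Xiao~\cite{ACX19} extended both bounds to matchings of a prescribed size $k$.
Their main idea is that each search involves only $O(k)$ \emph{alive} nodes, while the remaining \emph{dead} nodes can be carried from one search to the next without being processed again.

When the motion is unknown, the usual approach alternates between the two unknowns~\cite{BM92,CG99} and may stop at a local optimum.
The problem has also been studied under the name Wasserstein Procrustes~\cite{GJB19}.
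Semidefinite relaxations~\cite{MDKKL16} are exact for nearly congruent inputs, under further assumptions~\cite{DL17}.
Branch and bound~\cite{DK19} converges to the optimum, and approximation algorithms are known for the related Earth Mover's Distance~\cite{CGKR08}.
We know of no earlier exact algorithm with polynomial worst-case running time.

Rote~\cite{Rot10} proved that when $m$ points slide along a line and are matched into a set of $n$ points, the optimal matching changes at most $m(n-m)$ times; see also~\cite{BHJ18}.
To our knowledge, the corresponding question for perfect matchings under rotation is also his, as is the conjectured answer $n(n-1)$.
The polygon $P(A,B)$ is a planar projection of the Birkhoff polytope.
Such projections have $2^{O(n)}$ vertices~\cite{HY21}, and we know of no better earlier bound for $P(A,B)$.
They can have $n^{\Omega(\log n)}$ vertices, by the lower bound for parametric shortest paths~\cite{Car83,MS01}, which holds even in planar graphs~\cite{GR19}.

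\paragraph{Our results.}
We prove three theorems.
Section~\ref{sec:count} determines the maximum size of the matching polygon.

\begin{theorem}\label{thm:count}
For any two sets $A$ and $B$ of $n\ge2$ points in the plane, $P(A,B)$ has at most $n(n-1)$ vertices.
The bound is attained for every $n\ge 2$.
\end{theorem}

We sort the rotated points of $A$ by height and the points of $B$ from left to right, so that a matching becomes a permutation.
Every change of the optimal matching raises this permutation in the Bruhat order, and so creates an inversion.
An inversion is lost only when two points of $A$ pass each other in height, which happens $n(n-1)$ times per turn.
The proof adapts Minty's parametrization of monotone sets~\cite{Min62}.
Similar monotonicity is known for flows and shortest paths in a fixed planar graph~\cite{KNK93,Eri10}, whereas our graph is complete bipartite.

\medskip

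Section~\ref{sec:alg} turns the bound into algorithms.
We work on a real RAM.
Running times are expected, because the matching subroutines use a randomized data structure.

\begin{theorem}\label{thm:alg}
The polygon $P(A,B)$, and an optimal solution to the Procrustes matching problem, can be computed in $O(n^4\polylog n)$ time.
If all coordinates are integers of absolute value at most $U\ge2$, they can be computed in $O(n^{5/2}\polylog n\cdot\log^2U)$ time.
\end{theorem}

For the second bound we separate alive from dead points over a range of angles, borrowing these terms from~\cite{ACX19}.
The Bruhat order lets us recognize, from the two ends of the range alone, pairs that stay matched throughout it.
These pairs are dead, and only the alive points are passed to the matching algorithm.
Up to a logarithmic factor, the whole polygon then costs as much as $n$ matching computations, although it may have $n(n-1)$ vertices.
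Shrinking an instance between two parameter values is also familiar from parametric maximum flow~\cite{GGT89}.

Reflections are handled by a second run on the mirror image of $A$.
Since points may repeat, both theorems also cover transportation with integer supplies and demands, with $n$ replaced by the total supply.

\medskip

Section~\ref{sec:three} shows that a polynomial count is special to the plane.

\begin{theorem}\label{thm:three}
For infinitely many $n$, there are two sets of $n$ points in $\reals^3$ such that any family containing an optimal matching for every rotation about the $z$-axis has $n^{\Omega(\log n)}$ members.
\end{theorem}

This rules out enumeration in $\reals^3$, but it is not a hardness result for finding one optimum.

\section{Counting optimal matchings using the Bruhat order}
\label{sec:count}

In this section we prove Theorem~\ref{thm:count}.
We first represent matchings as permutations (Section~\ref{ss:perm}), then analyze one alternating cycle (Section~\ref{ss:cycle}), and finally follow a full turn (Section~\ref{ss:turn}).

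\subsection{From matchings to permutations}
\label{ss:perm}

An angle $\theta$ is a \emph{breakpoint} if $e^{i\theta}$ is an outer normal of an edge of $P(A,B)$.
A segment counts as having two edges.
Unless $P(A,B)$ is a point, it has as many vertices as there are breakpoints in $[0,2\pi)$.
Two points $a,a'\in A$ \emph{swap} at $\theta$ if $y(a^\theta)=y(a'^\theta)$, and $\theta$ is then a \emph{swap angle}.
An angle is \emph{regular} if it is neither a breakpoint nor a swap angle.

\paragraph{General position.}
We will assume the following.
\begin{enumerate}[(G1)]\itemsep=0pt
\item The points of $A$ are distinct, and no three are collinear.
\item The points of $B$ have distinct $x$-coordinates.
\item No swap angle is a breakpoint.
\end{enumerate}

\begin{lemma}\label{lem:perturb}
Number the points of each set from $1$ to $n$, and put $a_j'=Ka_j+(j,j^2)$ and $b_j'=Kb_j+(j,0)$.
Let $z'(M)$ be the value of $M$ on the new sets $A'$ and $B'$.
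For all large $K$, these sets satisfy (G1) and (G2), and for each vertex $v$ of $P(A,B)$ there is a vertex $v'$ of $P(A',B')$ such that $z'(M)=v'$ implies $z(M)=v$.
For integer coordinates bounded by $U$, an integer $K=(nU)^{O(1)}$ suffices.
\end{lemma}

\begin{proof}
Consider the difference of two $x$-coordinates within $A'$ or within $B'$, or the orientation determinant of three points of $A'$.
Each is a polynomial in $K$ of degree at most two.
Its constant term is nonzero, being a Vandermonde determinant in the last case.
So it does not vanish for large $K$.

Next, $z'(M)=K^2z(M)+O(K)$.
Choose $\lambda$ so that $v$ is the only maximizer of $\ip\lambda\cdot$ on $P(A,B)$.
For large $K$, every $M$ maximizing $\ip\lambda{z'(M)}$ has $z(M)=v$.
Let $v'$ be a vertex of $P(A',B')$ maximizing $\ip\lambda\cdot$.

In the integer case, all the polynomials above have integer coefficients of size $(nU)^{O(1)}$.
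We may take $\lambda$ integral and of that size as well: add the normals of the two edges at $v$, or use the direction of $P(A,B)$ if it is a segment.
Distinct values of $\ip\lambda{z(M)}$ then differ by at least $1$, so $K=(nU)^{O(1)}$ is large enough.
\end{proof}

The map $v\mapsto v'$ is injective, so it suffices to prove the upper bound under (G1) and (G2).
Rotating \emph{both} sets by an angle $\beta$ leaves every $z(M)$ unchanged and shifts all swap angles by $-\beta$.
Every sufficiently small $\beta>0$ therefore gives (G3) and preserves (G1) and (G2).

\paragraph{Diagrams.}
Suppose $\theta$ is not a swap angle.
The \emph{diagram} of $M$ at $\theta$ has a \emph{dot} at $(x(b),y(a^\theta))$ for every $(a,b)\in M$.
No two dots share a coordinate, so the diagram represents a permutation.
Two dots form an \emph{inversion} if one lies above and to the left of the other.
Let $\inv_\theta(M)$ be the number of inversions.

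Let $L$ be an initial segment of $A$ in the order of $y(a^\theta)$, and $R$ an initial segment of $B$ in the order of $x(b)$.
Put
\[
h_M(L,R)=|M\cap(L\times R)|.
\]
These counts determine $M$.
The \emph{Bruhat order} at $\theta$ is defined by $M\preceq M'$ if $h_{M'}(L,R)\le h_M(L,R)$ for all such $L$ and $R$.
An \emph{elementary step} takes two dots at the lower-left and upper-right corners of a rectangle containing no other dot, and moves them to the other two corners.
The following fact is standard~\cite[Sections 2.1 and 2.2]{BB05}.

\begin{lemma}\label{lem:bruhat}
If $M\preceq M'$, then $M'$ is obtained from $M$ by exactly $\inv_\theta(M')-\inv_\theta(M)$ elementary steps.
\end{lemma}

\subsection{Switching one alternating cycle}
\label{ss:cycle}

The \emph{slope} of $M$ at $\theta$ is
\[
s_\theta(M)=\frac{d}{d\theta}\ip{e^{i\theta}}{z(M)}=\sum_{(a,b)\in M}a^\theta\times b .
\]
The next lemma is the core of the paper.

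\begin{lemma}\label{lem:cycle}
Suppose $\theta$ is not a swap angle.
Let $M$ and $M'$ be $\theta$-optimal matchings that differ in a single alternating cycle.
Then $s_\theta(M')\ne s_\theta(M)$, and if $s_\theta(M')>s_\theta(M)$ then $M\preceq M'$.
\end{lemma}

\begin{proof}
Label the cycle so that $M$ contains $(a_l,b_l)$ and $M'$ contains $(a_l,b_{l+1})$, with indices modulo $k\ge2$.
Put $p_l=a_l^\theta$.
Let $\Gamma$ be the closed polygon in $\reals^2\times\reals^2$ with vertices
\[
(p_1,b_1),\ (p_1,b_2),\ (p_2,b_2),\ (p_2,b_3),\ \dots,\ (p_k,b_1).
\]
Its edges are $E_l=\{p_l\}\times[b_l,b_{l+1}]$ and $E_l'=[p_l,p_{l+1}]\times\{b_{l+1}\}$.
The $E_l$ are pairwise disjoint, and so are the $E'_l$.
By (G1), $E'_l$ meets only $E_l$ and $E_{l+1}$, at its two endpoints.
Hence $\Gamma$ is simple.

\emph{Monotonicity.}
By linear programming duality, there are potentials with $u(a)+v(b)\ge\ip{a^\theta}b$ on $A\times B$, and with equality on every pair of every $\theta$-optimal matching.
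Consider the convex function $\varphi(p)=\max_{b\in B}(\ip pb-v(b))$.
Each vertex $(p,b)$ of $\Gamma$ satisfies $b\in\partial\varphi(p)$.
The sets $\partial\varphi(p)$ and $\{p\mid b\in\partial\varphi(p)\}$ are convex, so the same holds at every point of $\Gamma$.
Adding two subgradient inequalities gives
\begin{equation}\label{eq:monotone}
\ip{p-p'}{b-b'}\ge0\qquad\text{for all }(p,b),(p',b')\in\Gamma .
\end{equation}

\emph{Projection.}
For $\eps\ge0$, define the linear map
\[
F_\eps(p,b)=\bigl(x(b)+\eps\,x(p),\ y(p)+\eps\,y(b)\bigr).
\]
We claim that $F_\eps$ is injective on $\Gamma$ when $\eps>0$.
Suppose two points of $\Gamma$ have the same image, and let $(\Delta p,\Delta b)$ be their difference.
Then $x(\Delta b)=-\eps\,x(\Delta p)$ and $y(\Delta p)=-\eps\,y(\Delta b)$, so
\[
\ip{\Delta p}{\Delta b}=-\eps\bigl(x(\Delta p)^2+y(\Delta b)^2\bigr).
\]
By \eqref{eq:monotone}, $x(\Delta p)=y(\Delta b)=0$, and thus $\Delta p=\Delta b=0$.

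So $F_\eps(\Gamma)$ is a simple planar polygon for every $\eps>0$.
Its signed area is
\[
\oint_\Gamma\bigl(x(b)+\eps\,x(p)\bigr)\,d\bigl(y(p)+\eps\,y(b)\bigr)=\gamma_0+\gamma_1\eps+\gamma_2\eps^2,
\]
where, integrating by parts for $\gamma_0$,
\[
\gamma_0=-\sum_l y(p_l)\,x(b_{l+1}-b_l),
\qquad
\gamma_2=\sum_l x(p_l)\,y(b_{l+1}-b_l).
\]
In particular,
\begin{equation}\label{eq:slope}
\gamma_0+\gamma_2=\sum_l p_l\times(b_{l+1}-b_l)=s_\theta(M')-s_\theta(M).
\end{equation}
The area never vanishes for $\eps>0$, so it has a constant sign $\sigma\in\{1,-1\}$.
Letting $\eps\to\infty$ gives $\sigma\gamma_2\ge0$.

\emph{Winding numbers.}
The curve $F_0(\Gamma)$ is rectilinear.
Its horizontal edges run from the dot of $(a_l,b_l)$ to the dot of $(a_l,b_{l+1})$.
Let $\xi$ be a point that shares no coordinate with a dot.
Put $L=\{a\mid y(a^\theta)<y(\xi)\}$ and $R=\{b\mid x(b)<x(\xi)\}$; every pair of initial segments arises in this way.
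Counting signed crossings with the downward ray from $\xi$, the winding number of $F_0(\Gamma)$ around $\xi$ is
\[
\sum_{l\,:\,a_l\in L}\bigl([b_l\in R]-[b_{l+1}\in R]\bigr)=h_M(L,R)-h_{M'}(L,R).
\]
For small $\eps>0$, this is also the winding number of the simple polygon $F_\eps(\Gamma)$ around $\xi$.
Therefore
\begin{equation}\label{eq:winding}
h_M(L,R)-h_{M'}(L,R)\in\{0,\sigma\}\qquad\text{for all $L$ and $R$.}
\end{equation}
Since $M\ne M'$, the value $\sigma$ occurs on an open set of points $\xi$.
The signed area $\gamma_0$ of $F_0(\Gamma)$ is the integral of its winding number, so $\sigma\gamma_0>0$.
By \eqref{eq:slope}, $s_\theta(M')-s_\theta(M)$ is nonzero and has sign $\sigma$.
If $\sigma=1$, then \eqref{eq:winding} says that $M\preceq M'$.
\end{proof}

\subsection{Following a full turn}
\label{ss:turn}

The symmetric difference of two $\theta$-optimal matchings is a union of disjoint alternating cycles.
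Switching any one of them in the first matching gives another $\theta$-optimal matching, because the resulting changes in the objective are nonpositive and sum to zero.

\begin{lemma}\label{lem:turn}
Assume (G1)--(G3).
\begin{enumerate}[(i)]\itemsep=0pt
\item If $\theta$ is not a breakpoint, there is a unique $\theta$-optimal matching $M_\theta$.
\item Let $M^-$ and $M^+$ be optimal just before and just after a breakpoint $\theta$.
Then $M^-\preceq M^+$ at $\theta$, and the \emph{jump} $J(\theta)=\inv_\theta(M^+)-\inv_\theta(M^-)$ is at least $1$.
\item Each swap decreases $\inv_\theta(M_\theta)$ by exactly one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set of optimal matchings is constant between consecutive breakpoints, so we may assume that $\theta$ is regular.
All $\theta$-optimal matchings have the same value, and hence the same slope.
If there were two, there would be two that differ in a single cycle, contrary to Lemma~\ref{lem:cycle}.

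(ii) By (G3), $\theta$ is not a swap angle.
Since $M^-$ is optimal just before $\theta$, it has the least slope among the $\theta$-optimal matchings.
So switching any one cycle of $M^-\oplus M^+$ in $M^-$ does not lower the slope.
By Lemma~\ref{lem:cycle}, it raises the slope and increases no count $h(L,R)$.
The changes in these counts add up over the cycles, so $M^-\preceq M^+$.
As $M^-\ne M^+$, Lemma~\ref{lem:bruhat} gives $J(\theta)\ge1$.

(iii) Suppose $a$ and $a'$ swap at $\theta$, and let $b$ and $b'$ be their partners in $M_\theta$.
Choose the names so that $a^\theta-a'^\theta$ is a positive real number.
Exchanging the two partners does not improve $M_\theta$, so $\ip{a^\theta-a'^\theta}{b-b'}\ge0$.
By (G2), this means $x(b)>x(b')$.
As the angle increases through $\theta$, the point $a$ passes from below $a'$ to above it.
So the two dots form an inversion before the swap, and not after it.
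Pairs of dots that do not swap keep their status.
\end{proof}

\paragraph{Putting it together.}
Each pair of points of $A$ swaps twice in a full turn, so there are $n(n-1)$ swaps.
The number $\inv_\theta(M_\theta)$ changes only at swap angles and breakpoints, and it has period $2\pi$.
By Lemma~\ref{lem:turn},
\begin{equation}\label{eq:total}
\sum_{\text{breakpoints }\theta\in[0,2\pi)}J(\theta)=n(n-1).
\end{equation}
Every term is at least $1$, which gives the upper bound.

For tightness, let $B$ consist of distinct points on the $x$-axis.
Choose $A$ so that its $\binom n2$ pairs determine distinct directions.
By the rearrangement inequality, the optimal matching pairs the two sets in the order of their $x$-coordinates after rotation.
This order changes at $n(n-1)$ distinct angles, as in the circular sequence of Goodman and Pollack~\cite{GP80}.
Each of these angles is a breakpoint.
This proves Theorem~\ref{thm:count}.

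\section{Computing the matching polygon}
\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}.
We use the following result as a subroutine.
It is the case $p=q=2$, $k=m$ of \cite[Theorems 1.1 and 1.2]{ACX19}; see also~\cite{KMRSS17,SA12}.

\begin{lemma}\label{lem:static}
For two sets of $m$ points in the plane, a matching minimizing the sum of squared distances can be computed in $O(m^2\polylog m)$ time.
A $(1+\eps)$-approximate one can be computed in $O(m^{3/2}\polylog m\cdot\log\eps^{-1})$ time.
\end{lemma}

For a nonzero complex number $\lambda$, an optimal matching between $\lambda A$ and $B$ maximizes $\ip\lambda{z(M)}$.
We call its computation a \emph{probe} in direction $\lambda$.
It suffices to compute $P(A,B)$.
Indeed, let $v$ be the vertex farthest from $n\bar a_0b_0$.
One more probe, in direction $n(v-n\bar a_0b_0)$, returns a matching of value $v$, which is optimal by \eqref{eq:cost}.
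If that direction is zero, every matching is optimal.

\subsection{Real coordinates}

We use the method of Eisner and Severance~\cite{ES76}, which needs no general position.
Probe in the four axis directions, and keep the values found in the circular order of their directions.
For two distinct consecutive values $u$ and $v$, probe in the direction of the outer normal $-i(v-u)$.
If the answer lies strictly beyond the line through $u$ and $v$, insert it between them.
Otherwise the segment $uv$ lies on the boundary of $P(A,B)$ and is never probed again.

An inserted value is either a new vertex or an interior point of the edge normal to the probe.
Its direction lies strictly between those of $u$ and $v$, so the second case occurs at most once per edge.
By Theorem~\ref{thm:count}, there are $O(n^2)$ probes.
Lemma~\ref{lem:static} then gives the time bound $O(n^4\polylog n)$.

\subsection{Alive and dead points}
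\label{ss:alive}

To do better, we shrink the input to most probes.
Assume (G1)--(G3).
Let $I=[\theta_1,\theta_2]$ be an interval of length less than $\pi$ with regular endpoints.
The \emph{depth} of a pair $(a,b)\in M_\theta$ is the number of dots strictly below and to the left of its dot.
We call $(a,b)$ \emph{dead} in $I$ if
\begin{enumerate}[(D1)]\itemsep=0pt
\item it belongs to both $M_{\theta_1}$ and $M_{\theta_2}$,
\item the same points of $A$ lie below $a$ at $\theta_1$ and at $\theta_2$, and
\item it has the same depth at $\theta_1$ and at $\theta_2$.
\end{enumerate}
A point is \emph{alive} in $I$ if it belongs to no dead pair.
Let $A_I$ and $B_I$ be the sets of alive points, and let $n_I$ be their common size.
The \emph{weight} $w(I)$ is the number of swaps in $I$ plus the sum of the jumps at the breakpoints in $I$.

\begin{lemma}\label{lem:dead}
A pair that is dead in $I$ belongs to $M_\theta$ for every regular $\theta\in I$.
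It is also dead in every subinterval with regular endpoints.
\end{lemma}

\begin{proof}
Let $(a,b)$ be dead.
Two points swap at most once in $I$, so by (D2), $a$ takes part in no swap in $I$.
Let $L$ be the set of points below $a$, and $R$ the set of points to the left of $b$.
Then $L$ and $L\cup\{a\}$ are initial segments throughout $I$.
Consider the four counts
\[
h_{M_\theta}(L,R),\quad h_{M_\theta}(L\cup\{a\},R),\quad h_{M_\theta}(L,R\cup\{b\}),\quad h_{M_\theta}(L\cup\{a\},R\cup\{b\}).
\]
They change only at breakpoints, and by Lemma~\ref{lem:turn}(ii) they never increase.
By (D1) and (D3), at both ends of $I$ they equal $d,d,d,d+1$, where $d$ is the depth of $(a,b)$.
So they are constant on $I$.
The first plus the last, minus the middle two, is the indicator of $(a,b)\in M_\theta$.
Thus $(a,b)$ stays in the matching, with constant depth.
\end{proof}

\begin{lemma}\label{lem:alive}
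$n_I\le2w(I)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:bruhat} and~\ref{lem:turn}, the diagram at $\theta_1$ turns into the diagram at $\theta_2$ through $w(I)$ events, each a swap or an elementary step.
An event involves two points of $A$.
Suppose $a$ is involved in none.
Then it keeps its partner and the set of points below it.
A swap of two other points does not change its depth.
An elementary step on two other dots changes its depth only if its dot lies inside their rectangle, and that rectangle is empty.
So $a$ belongs to a dead pair.
\end{proof}

\begin{lemma}\label{lem:update}
Let $I'\subseteq I$ have regular endpoints.
Given $A_I$, $B_I$, and the restrictions to these sets of the optimal matchings at the endpoints of $I'$, we can compute $A_{I'}$ and $B_{I'}$ in $O(n_I\log n_I)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dead}, only points alive in $I$ need to be tested.
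A pair that is dead in $I$ stays matched, and its point of $A$ swaps with no other point.
So it contributes equally to the two sides of every comparison in (D2) and (D3), and can be ignored.

Condition (D1) is checked directly.
For (D2), sort $A_I$ by height at both endpoints.
The point of rank $j$ in the first order passes the test exactly when it has rank $j$ in the second order and its predecessors all have rank below $j$ there.
Prefix maxima decide this for all points.
The depths in (D3) are planar dominance counts, which a sweep with a balanced search tree computes in $O(n_I\log n_I)$ time.
\end{proof}

\subsection{A fast algorithm for integer coordinates}

We first apply Lemma~\ref{lem:perturb}, so that (G1) and (G2) hold and the coordinates are integers of size $(nU)^{O(1)}$.
We will find the matching at every vertex of the perturbed polygon, and record its value on the \emph{original} points.
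By the same lemma, the convex hull of the recorded values is the original polygon.

\paragraph{Sample directions.}
Every breakpoint and every swap angle is the direction of a nonzero integer vector of length at most some $Q=(nU)^{O(1)}$.
Two distinct such directions differ by an angle of at least $1/Q^2$.
Let $G$ be the least power of two exceeding $2Q^2$.
The \emph{samples} are the $4G$ integer vectors $(\pm G,t)$ and $(t,\pm G)$ with $t$ odd and $|t|<G$.
We index them cyclically by angle and never list them explicitly.

Each sample is a primitive vector longer than $Q$, so its angle is regular.
Consecutive samples differ by an angle of at most $2/G<1/Q^2$.
Hence there is a sample between any two consecutive breakpoints.

In the analysis we may assume (G3).
Indeed, a sufficiently small rotation of both sets preserves the order of $B$, and it preserves the order of $A$ and the optimal matching at every sample.
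These are all that the recursion below depends on.

\paragraph{Overview of the algorithm.}
We probe at the samples with indices $0$, $G$, $2G$, and $3G$, and record the four values.
These samples divide the circle into four intervals of length $\pi/2$.
We compute the alive points of each interval directly from (D1)--(D3), and call \textsc{Explore} on it.

A call \textsc{Explore}$(I)$ receives $A_I$ and $B_I$, the restrictions to them of the two matchings at the ends of $I$, and the total original value of the dead pairs.
It returns at once if the two matchings coincide or the endpoints are consecutive samples.
Otherwise it does the following.
\begin{enumerate}\itemsep=0pt
\item Let $\lambda$ be the middle sample of $I$. Compute an optimal matching between $\lambda A_I$ and $B_I$.
\item Record the original value of this matching plus that of the dead pairs.
\item For each half $I'$ of $I$, compute $A_{I'}$ and $B_{I'}$ by Lemma~\ref{lem:update}, add the newly dead pairs to the total, and call \textsc{Explore}$(I')$.
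\end{enumerate}

By Lemma~\ref{lem:dead}, the unique optimal matching in direction $\lambda$ contains all the dead pairs.
Its remaining pairs therefore form the unique optimal matching found in Step~1.
If the two matchings at the ends of $I$ coincide, then $I$ contains no breakpoint, because the normal cone of a vertex is convex.
So the optimal matching at every sample is recorded at least once, and no vertex is missed.

\paragraph{Putting it together.}
All matching costs in Step~1 are integers bounded by some $C=(nU)^{O(1)}$.
With $\eps=1/(2C)$, the approximation algorithm of Lemma~\ref{lem:static} is therefore exact.
A call that does not return at once takes $O(n_I^{3/2}\polylog n\cdot\log(nU))$ time, apart from recursion.
The other calls are charged to their parents.

The intervals at one level of the recursion have disjoint interiors.
There are $n(n-1)$ swaps, so by \eqref{eq:total} their weights sum to at most $2n(n-1)$.
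Lemma~\ref{lem:alive} and $n_I\le n$ give
\[
\sum_I n_I^{3/2}\le\sqrt n\sum_I n_I\le4n^{5/2}.
\]
There are $O(\log(nU))$ levels.
The final convex hull involves $O(n^2\log(nU))$ points.
The total time is $O(n^{5/2}\polylog n\cdot\log^2U)$, which completes the proof of Theorem~\ref{thm:alg}.

\section{A lower bound in three dimensions}
\label{sec:three}

In this section we prove Theorem~\ref{thm:three} by embedding an arbitrary parametric matching problem in $\reals^3$.

\paragraph{A parametric instance.}
There are acyclic digraphs on $N+1$ vertices, with arc lengths linear in a parameter $t$, in which the source-to-sink distance has $N^{\Omega(\log N)}$ linear pieces~\cite{Car83,MS01}.
Split every vertex other than the source and sink into an in-copy and an out-copy, joined by an edge of cost zero.
Let each arc join the out-copy of its tail to the in-copy of its head.
This gives a bipartite graph $H$ with $N$ vertices per side, whose perfect matchings correspond to the source-to-sink paths.
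Write $c_{jk}+t\,d_{jk}$ for the cost of edge $jk$ of $H$.

Let $T$ contain one parameter value from the interior of each linear piece.
No perfect matching of $H$ is optimal at two values in $T$.

\paragraph{The lattice points.}
For $1\le j,k\le N$, we take the following points of $\mathbb Z^3$:
\begin{itemize}\itemsep=0pt
\item \emph{row} $j$, consisting of $(l,0,4j)$ for $0\le l\le4N$;
\item \emph{column} $k$, consisting of $(4k,3,l)$ for $0\le l\le4N$;
\item for each edge $jk$ of $H$, a \emph{rung} consisting of $(4k,1,4j)$ and $(4k,2,4j)$.
\end{itemize}
Points with even coordinate sum form $A$, and the others form $B$.
Each row has one extra point of $A$, and each column has one extra point of $B$.
So $|A|=|B|=n=O(N^2)$.

Call a matching \emph{short} if all its pairs are at distance $1$.
In a short matching, the two points of a rung are matched either to each other or to the adjacent row and column.
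In the second case we say the rung is \emph{used}.
Rungs attach to rows at points of $A$, and to columns at points of $B$.
So each row and each column meets exactly one used rung, and its other points are then matched in a unique way.
Short matchings thus correspond bijectively to perfect matchings of $H$.
They all have cost $n$, and every other matching costs more.

\paragraph{Rotating the lattice.}
Let $\rho_\theta$ be the rotation by $\theta$ about the $z$-axis.
An optimal matching maximizes the sum, over its pairs, of
\begin{equation}\label{eq:rot}
\ip{\rho_\theta a}b=\ip ab+(a_xb_y-a_yb_x)\sin\theta+(a_xb_x+a_yb_y)(\cos\theta-1).
\end{equation}
The sum of the first terms is the same for all short matchings.
So is the sum of the second terms.
To see this, note that $a_xb_y-a_yb_x$ vanishes for pairs within a row or a column.
Rung $jk$ contributes $8k$ if it is used and $-4k$ otherwise, and each column meets exactly one used rung.

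\paragraph{Putting it together.}
For a small $\delta>0$, move the point $(4k,2,4j)\in A$ of each rung by $-\frac12(\delta d_{jk},\,\delta^3c_{jk},\,0)$.
For $t\in T$, consider the angle $\theta=\delta^2t$.
When $\delta$ is small enough, only the matchings that were short can be optimal at these angles.

The two possible partners of a moved point differ by $(0,2,0)$.
So, up to a term independent of the matching, the moves add
\[
-\sum_{jk\text{ used}}\bigl(\delta d_{jk}\sin\theta+\delta^3c_{jk}\cos\theta\bigr)
\]
to the objective.
The third terms of \eqref{eq:rot} contribute $O(\delta^4)$.
Up to a common term, the objective of a short matching is therefore
\[
-\delta^3\sum_{jk\text{ used}}(c_{jk}+t\,d_{jk})+O(\delta^4).
\]
The set $T$ is finite.
Hence for one sufficiently small $\delta$ and every $t\in T$, each optimal matching at angle $\delta^2t$ corresponds to a minimum-cost perfect matching of $H$ at $t$.
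No matching is optimal at two of these angles, and $|T|=N^{\Omega(\log N)}=n^{\Omega(\log n)}$.
This proves Theorem~\ref{thm:three}.

\end{document}
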